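\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\K{{\mathbb K}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}\def\PP{{\mathbb P}}
\newcommand{\bn}{\boldsymbol{n}}\newcommand{\bw}{\boldsymbol{w}}\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{Val}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
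\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Mixed Welschinger invariants with arbitrary boundary conditions]{Mixed Welschinger invariants\\ with arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shustin and Sinichkin proved that the signed count of real curves of any genus on a toric surface is invariant if the non-real point conditions lie on the boundary and the whole configuration is tropically generic. We show that only the interior points have to be tropically generic, relative to the others. The boundary points may be in any position that satisfies no Menelaus relation. They may coincide, and they may carry tangency conditions, of odd order at real points and of any order at non-real ones. The count always equals the relative refined invariant at $y=-1$. We deduce invariance, with an explicit formula, on blow-ups of toric surfaces at real and conjugate boundary points. Finally, for plane curves of degree $d$ through one conjugate pair in the interior, we prove that invariance holds if and only if the genus is $0$ or $(d-1)(d-2)/2$.
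\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Welschinger \cite{We} obtained invariants by counting real rational curves with signs given by the parity of the number of solitary nodes. In positive genus the same count depends on the point conditions \cite{IKS03}. On toric surfaces a weaker statement survives. If all the points are real and close to a generic tropical limit, the count is a tropical invariant \cite{Mi05,Sh05,IKS09,AB}, namely the value at $y=-1$ of the Block--G\"ottsche polynomial \cite{BG,IM}.

Shustin and Sinichkin \cite[Theorem 1.1]{SS} extended this to configurations with conjugate pairs on the toric boundary. Their theorem has three restrictions: all the points, including those on the boundary, are tropically generic; the boundary conditions are simple; and the surface is toric. Their relative refined invariant $RR_y$ allows fixed ends of any weight, but they interpret its value at $-1$ only for the weights $1$ and $2$. They also found by computer that invariance fails for elliptic plane quartics through one conjugate pair in the interior.

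More is known in genus zero. Shustin \cite{Sh23} treated rational curves on certain weighted projective planes, with no interior conditions and one moving boundary point. There he proved invariance without tropical assumptions, and he matched a fixed end of odd weight with a real tangency point and one of even weight with a conjugate pair of them. We use the same dictionary. Related genus zero counts, refined by the quantum index, appear in \cite{Mi17,Bl}. On non-toric surfaces, signed counts were computed for special configurations in \cite{IKS13,Br}.

\subsection{Main results}
Let $P$ be a convex lattice polygon, $X=\Tor(P)$ its toric surface, $T\subset X$ the big torus, and $g\ge0$. For $v\in\Z^2$ let $\chi^v$ be the character of $T$ with $\log|\chi^v(z)|=v\wedge\Log z$. If $u$ is the primitive outer normal to a side $\sigma$ of $P$, then $\chi^u$ is a coordinate on the open orbit of the divisor $\Tor(\sigma)$. We write $\|\sigma\|$ and $|\partial P|$ for lattice lengths.

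A \emph{boundary type} $\tau$ is a finite set $J$ with an involution $j\mapsto\bar j$, together with sides $\sigma_j=\sigma_{\bar j}$ and orders $m_j=m_{\bar j}\ge1$. We require that $m_j$ be odd if $j=\bar j$, that $\sum_{\sigma_j=\sigma}m_j\le\|\sigma\|$ for each side $\sigma$, and that
\[ f:=|\partial P|-\sum_jm_j\ge1 .\]
Put $r=f+g-1$, and let $u_j$ be the primitive outer normal to $\sigma_j$. A \emph{configuration} $\bw$ consists of points $z_1,\dots,z_r\in T$ and points $w_j$ in the open orbit of $\Tor(\sigma_j)$, with coordinates $\xi_j=\chi^{u_j}(w_j)$. It is \emph{real} if the $z_i$ are real and $w_{\bar j}=\overline{w_j}$.

Let $\M(\bw)$ be the set of isomorphism classes of maps $\bn\colon C\to X$ with marked points $p_i,x_j\in C$ such that:
\begin{itemize}
\item $C$ is a smooth connected curve of genus $g$, and $\bn$ is birational onto a curve with Newton polygon $P$;
\item $\bn(p_i)=z_i$, $\bn(x_j)=w_j$, and the divisor $E:=\bn^*(\partial X)-\sum_jm_jx_j$ is effective.
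\end{itemize}
Neither the $w_j$ nor the $x_j$ need be distinct. An element is \emph{real} if $\bn$ is real, the $p_i$ are real, and $x_{\bar j}=\overline{x_j}$. The \emph{Welschinger sign} of a real immersion is $\Wel(\bn)=(-1)^s$, where $s$ is the sum of the intersection numbers of all pairs of conjugate branches centered at real points. For a nodal curve, $s$ is the number of solitary nodes. Let $W(\bw)$ be the sum of the signs of the real elements of $\M(\bw)$.

Our genericity conditions are explicit. Consider the finitely many nonzero tuples $(v,k)$ with $v_i\in\Z^2$, $|v_i|\le2\diam P$, $k_j\in\Z_{\ge0}$, $\sum_{\sigma_j=\sigma}k_j\le\|\sigma\|$, and $\sum_iv_i+\sum_jk_ju_j=0$. Set
\[ \Phi_{v,k}(\bw)=\prod_i\chi^{v_i}(z_i)\prod_j(-\xi_j)^{k_j}. \]
The conditions are the following.
\begin{itemize}
\item[(M)] $\Phi_{0,k}(\bw)\ne1$ for all $k$, that is, the boundary points satisfy no Menelaus relation.
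\item[(T$_\rho$)] $\big|\log|\Phi_{v,k}(\bw)|\big|>\rho$ whenever $v\ne0$.
\end{itemize}
Finally, let $RR_y(P,g,\tau)$ be the relative refined invariant with a fixed end of weight $m_j$ for each $j=\bar j$ and one of weight $2m_j$ for each pair $j\ne\bar j$ (see Section \ref{sec:trop}).

\begin{theorem}\label{thm:main}
For every $P$, $g$ and $\tau$ there is $\rho>0$ with the following property. Let $\bw$ be a real configuration satisfying {\rm(M)} and {\rm(T$_\rho$)}, and suppose that all elements of $\M(\bw)$ are immersions. Then $\M(\bw)$ is finite and
\[ W(\bw)=RR_{-1}(P,g,\tau). \]
If $r\ge1$, the immersion hypothesis holds for \emph{any} boundary points subject to {\rm(M)}, once $(z_1,\dots,z_r)$ avoids a proper algebraic subset. If $r=0$, it holds once $\bw$ avoids a proper algebraic subset.
\end{theorem}

For a configuration of Puiseux series, (T$_\rho$) says that the tropicalization satisfies none of finitely many linear relations, each involving an interior point. No tropical condition is imposed on the boundary points alone; for instance, they may all be constant. The theorem of \cite{SS} is the case where all $m_j=1$ and the boundary points are tropically generic too.

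Tangency of even order $2m$ at a real point is covered by taking $w_j=w_{\bar j}$ and $m_j=m$. Then $W$ counts once each curve with a branch of contact order $2m$, and twice each curve with two conjugate branches of contact order $m$. Without the second term invariance fails (Example \ref{ex:sharp}).

Coinciding points also lead to non-toric surfaces. Suppose that the $w_j$ are distinct. Let $\{o_l\}$ be a conjugation invariant set of further points in the open orbits of the boundary, with conjugation invariant multiplicities $a_l\ge1$. Let $\pi\colon Y\to X$ be their blow-up, with exceptional curves $\mathcal E_l$. Define $f$, $r$, (M) and (T$_\rho$) by regarding $o_l$ as $a_l$ conditions of order one.

\begin{theorem}\label{thm:blowup}
Assume that $r\ge1$, that {\rm(M)} and {\rm(T$_\rho$)} hold for a sufficiently large $\rho$ depending only on the discrete data, and that the real points $z_i$ avoid a proper algebraic subset. Consider the real irreducible curves of genus $g$ in $|\pi^*\mathcal L_P-\sum a_l\mathcal E_l|$ that avoid the corners of the boundary, pass through the $z_i$, and have a branch of contact order $m_j$ at each $w_j$. The sum of their Welschinger signs on $Y$ equals
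\[ \sum_{\boldsymbol\lambda}\ \prod_l\frac{(-1)^{a_l-\ell(\lambda^l)}}{\mathfrak z(\lambda^l)}\ RR_{-1}(P,g,\tau_{\boldsymbol\lambda}). \]
Here $l$ runs over the conjugation orbits, $\lambda^l$ is a partition of $a_l$ with $\ell(\lambda^l)$ parts, and $\mathfrak z(1^{\nu_1}2^{\nu_2}\cdots)=\prod k^{\nu_k}\nu_k!$. In $\tau_{\boldsymbol\lambda}$, each part $k$ of $\lambda^l$ adds a fixed end in the direction of $o_l$, of weight $k$ if $o_l$ is real and $2k$ otherwise.
\end{theorem}

This applies, for example, to the plane blown up at six general points with any number of conjugate pairs, since the points lie on three real lines.

The remaining hypothesis is that the interior points are real. For the plane it cannot be dropped in any case other than the two obvious ones.

\begin{theorem}\label{thm:negative}
Let $0\le g\le\binom{d-1}2$. Consider general configurations of $3d+g-3$ real points and one conjugate pair in the big torus of $\PP^2$, close to a generic tropical limit. The signed count of real curves of degree $d$ and genus $g$ is independent of the configuration if and only if $g=0$ or $g=\binom{d-1}2$.
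\end{theorem}

For vertically stretched points we find the exact defect (Proposition \ref{prop:defect}). We do not classify the cases with two or more interior pairs, and we give no estimate for $\rho$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains notation and dimension estimates. In Section \ref{sec:regular} we show that the interior points alone exclude degenerate curves and the folds responsible for non-invariance. Section \ref{sec:deform} uses this to move the configuration to a generic tropical limit, where Section \ref{sec:corr} computes the count. Theorems \ref{thm:main} and \ref{thm:blowup} are proved in Section \ref{sec:refined}, and Theorem \ref{thm:negative} in Section \ref{sec:negative}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\K$ be the algebraically closed field of convergent complex Puiseux series in $t$. Write $\val$ for minus the order, applied coordinatewise to points of $T(\K)$. For $a\in\Q^2$ put $s^a=(s^{a_1},s^{a_2})$.

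Configurations form the torus $B=T^r\times(\C^*)^J$, and $\ev\colon\M\to B$ denotes the variety with fibers $\M(\bw)$. The map $\Log$ sends the real configurations onto
\[ \Lambda=\{(q,b)\in(\R^2)^r\times\R^J:\ b_j=b_{\bar j}\}. \]
We say that $\bw\in B(\K)$ satisfies (T) if $\val\Phi_{v,k}(\bw)\ne0$ whenever $v\ne0$.

A \emph{puncture} of $\bn\colon C\to X$ is a point mapped to $\partial X$. It is \emph{fixed} if its image is one of the $w_j$, and \emph{free} otherwise. By Vieta's formulas, a component of a curve with Newton polygon $P$ that meets $\partial X$ only at the $w_j$, with multiplicities $k_j$, gives $\Phi_{0,k}=1$; this is the Menelaus relation of \cite{Mi17}. So, under (M), every such component has a free puncture.

\subsection{Tropical curves}\label{sec:trop}
A \emph{tropical curve} is a finite connected metric graph $\Gamma$ with unbounded ends, together with a balanced map $h\colon\Gamma\to\R^2$ that is affine on the edges. The vector $a_{V,e}\in\Z^2$ is the derivative of $h$ along the edge $e$ leaving the vertex $V$, and $\wt(e)$ is its lattice length. Bounded edges may be contracted. If the Newton polygon of $\Gamma$ is a Minkowski summand of $P$, the dual subdivision shows that $|a_{V,e}|\le\diam P$. For a trivalent vertex, $\mu(V)$ is the lattice area of the dual triangle and $\Int(V)$ is its number of interior lattice points.

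The \emph{moment} $a\wedge h$ is constant along an edge with vector $a$. If $A$ is a piece cut out of $\Gamma$, summing the balancing conditions gives
\begin{equation}\label{eq:moment}
\sum a=0,\qquad\sum a\wedge h=0,
\end{equation}
where the sums run over the outgoing vectors at the ends and cuts of $A$.

The ends of our curves are divided into fixed and free ones, and some vertices $V_i$ are marked. The curve is \emph{regular} if the $V_i$ are bivalent with non-contracted edges, and every component of $\Gamma\setminus\{V_i\}$ is a tree with exactly one free end. We then orient all edges towards the free ends. Each unmarked vertex has exactly one outgoing edge, whose vector and moment are the sums of the incoming ones.

A curve \emph{passes through} $(q,b)\in\Lambda$ if $h(V_i)=q_i$ and the fixed end with label $j$ has direction $u_j$ and lies on the line $u_j\wedge h=b_j$. A \emph{reduced curve} is a regular curve of genus $g$ with Newton polygon $P$, trivalent at the unmarked vertices, whose ends are as follows: $f$ free ends of weight one, a fixed end of weight $m_j$ for each $j=\bar j$, and a fixed end of weight $2m_j$ for each pair $j\ne\bar j$. Put
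\begin{equation}\label{eq:RR}
RR_y(P,g,\tau)=\sum_{\Gamma'}\frac{\prod_V[\mu(V)]_y}{\prod_{\text{ends }e}[\wt(e)]_y},\qquad [a]_y=\frac{y^{a/2}-y^{-a/2}}{y^{1/2}-y^{-1/2}},
\end{equation}
where $\Gamma'$ runs over the reduced curves through a generic $(q,b)\in\Lambda$, and $V$ over the trivalent vertices. This finite sum does not depend on the generic point $(q,b)$, by \cite[Proposition 5.2]{SS}, which rests on \cite{IM}; see also \cite{Bo}.

\subsection{Tropicalization}
Let $\bn\colon C\to X_\K$ be a curve with marked points $p_i$ mapped to the torus. Its \emph{tropicalization} is the dual graph of the stable reduction of $C$, marked by the $p_i$ and the punctures, with the map $h$ induced by $\val$. The vertex $V_i$ is the component carrying $p_i$, and $h(V_i)=\val\bn(p_i)$. A puncture of contact order $k$ over $w_j$ gives a fixed end with vector $ku_j$ and moment $k\val\xi_j$. The other punctures give free ends.

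\subsection{Families of curves}
Let $\bn\colon C\to X$ be birational onto a curve with Newton polygon $P$. Let $D$ be the reduced divisor of punctures and $R$ the ramification divisor of $\bn$ on $C\setminus D$. Since $\deg D\ge3$, the bundle $K_C(D)$ is very ample. A first order deformation $\delta$ that preserves the contact orders defines a form
\[ \alpha_\delta=\delta\log\bn\wedge d\log\bn\ \in H^0(K_C(D-R)). \]
Its residue at a puncture of contact order $m$ is $m$ times the logarithmic variation of the coordinate of the image point. The next lemma follows the classical method used in \cite{CH}.

\begin{lemma}\label{lem:dim}
Let $\mathcal V$ be an irreducible family of distinct such curves, with constant genus $g$ and constant contact orders, and let $\bn$ be a general member.
\begin{enumerate}
\item $\dim\mathcal V\le g+\deg D-1-\min(\deg R,2)$.
\item If $\bn$ is not an immersion, then $\dim\mathcal V\le g+\deg D-2$.
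\item Suppose that the images of the punctures are constant in $\mathcal V$, except possibly for a set $E$ of $f\ge1$ transversal ones. Then $\dim\mathcal V\le g+f-1$. The inequality is strict if $g+f-1\ge1$ and $\bn$ is not an immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha_\delta=0$, the equation of the curve does not vary to first order. The map $\mathcal V\to|\mathcal L_P|$ is generically an immersion, so $\delta\mapsto\alpha_\delta$ is injective on $T_{\bn}\mathcal V$. Very ampleness gives (1).

Suppose that $\bn$ is not immersive at a puncture $x$, of contact order $m\ge2$. Choose toric coordinates $(\xi,\eta)$ with the boundary given by $\eta=0$, and a parameter $s$ with $\eta=s^m$ throughout the family. Then $\xi=\xi(x)+O(s^2)$ throughout the family, so
\begin{equation}\label{eq:alpha}
\alpha_\delta=\pm m\big(\delta\log\xi(x)\,s^{-1}+O(s)\big)\,ds .
\end{equation}
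The absence of a constant term is a nontrivial linear condition on $H^0(K_C(D))$. Together with (1), this gives (2).

In (3), $\alpha_\delta$ lies in $H^0(K_C(E))$, of dimension $g+f-1$. If this space is nonzero, it has no base point outside $E$. A non-immersive point lies outside $E$, and every $\alpha_\delta$ vanishes there, either because the point belongs to $R$ or by \eqref{eq:alpha}.
\end{proof}

\section{Curves through tropically generic interior points}\label{sec:regular}

For fully generic conditions, regularity goes back to Mikhalkin \cite{Mi05}; compare also the skeletal curves of \cite{KY}. We need it with no assumption on the boundary points. The tropical curve may then have contracted edges and vertices of any valency.

\begin{lemma}\label{lem:key}
Let $\bw\in B(\K)$ satisfy {\rm(T)}. Let $\bn\colon C\to X_\K$ be the normalization of a component of a curve with Newton polygon $P$. Suppose that $C$ has genus $g'$, that its set $E'$ of free punctures has $f'\ge1$ elements, and that $\bn(p_i)=z_i$ for $i\in I$. Then
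\[ |I|\le g'+f'-1 .\]
If equality holds and $C$ has at least three punctures, then the tropicalization $\Gamma$ is regular of genus $g'$, and $H^0(K_C(E'-\sum_{i\in I}p_i))=0$.
\end{lemma}

\begin{proof}
The case $I=\emptyset$ is clear. The points $q_i=\val z_i$ are distinct by (T). Let $Z_i$ be the connected component of $h^{-1}(q_i)$ containing $V_i$, and let $\mathcal H_i\ne\emptyset$ be the set of non-contracted half-edges leaving $Z_i$.

Cut at most two half-edges in each $\mathcal H_i$, close to $Z_i$. Let $A$ be a resulting piece without free ends, and let $v_i$ be the sum of its outgoing vectors at the cuts near $Z_i$. By \eqref{eq:moment}, $\val\Phi_{v,k}=0$, where $k$ records the fixed ends of $A$. Hence (T) gives
\begin{equation}\label{eq:vzero}
v_i=0\quad\text{for all }i.
\end{equation}

First cut one half-edge $e_i\in\mathcal H_i$ for each $i$. By \eqref{eq:vzero}, a piece without free ends contains both sides of each cut or neither. It is then all of $\Gamma$, contrary to $f'\ge1$. So the number $N$ of pieces is at most $f'$. If $\beta$ is the sum of their first Betti numbers, the Euler characteristic gives
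\[ |I|=N-1+b_1(\Gamma)-\beta\le f'-1+g'. \]
Assume equality. Then $b_1(\Gamma)=g'$, so all components of the stable reduction are rational. Moreover, each piece is a tree with exactly one free end.

Now cut one more half-edge $e'\in\mathcal H_i\setminus\{e_i\}$. This splits off a piece without free ends that contains exactly one side of $e'$. By \eqref{eq:vzero}, it contains exactly one side of $e_i$, and both or neither side of every other cut. Let $\widehat\Gamma$ be $\Gamma$ with its free ends joined at a single point. We have shown that every cycle of $\widehat\Gamma$ through $e_i$ passes through $e'$. Such a cycle exists, because $\widehat\Gamma$ stays connected when $e_i$ is cut. Follow it from $e_i$ until it first returns to $Z_i$, and close it up inside $Z_i$. The new cycle uses only two elements of $\mathcal H_i$, so $|\mathcal H_i|=2$.

By balancing, these two half-edges start at the same vertex. The graph $Z_i$ is a tree carrying one marked point, and any leaf other than that vertex would be an unstable rational component. Thus $Z_i=\{V_i\}$, and $\Gamma$ is regular.

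Suppose that $0\ne\alpha\in H^0(K_C(E'-\sum p_i))$. Scale $\alpha$ so that its reduction, a section of the twisted dualizing sheaf of the stable reduction, is nonzero. Its residues form a balanced flow on $\Gamma$ that vanishes on the fixed ends. On the component $V_i$ the form has at most two simple poles and has a zero, so it vanishes there. By regularity the whole flow vanishes. As all components are rational, the reduction is zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:proper}
There is $\rho>0$ such that, over the open set $U\subset B$ defined by {\rm(M)} and {\rm(T$_\rho$)}:
\begin{enumerate}
\item for each element of $\M$, the divisor $E$ is reduced, consists of free punctures, and satisfies $H^0(K_C(E-\sum p_i))=0$;
\item the map $\ev$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\subset|\mathcal L_P|\times B$ be the image of $\M$ and $\overline S$ its Zariski closure. Call $(F,\bw)\in\overline S$ \emph{good} if $F$ is a reduced irreducible curve of genus $g$ with Newton polygon $P$ and $f$ free punctures, and the vanishing in (1) holds for all preimages $p_i$ of the $z_i$. We claim that a $\K$-point of $\overline S$ satisfying (M) and (T) is good.

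First let $(F,\bw)\in S(\K)$. Then $1\le f'\le f$, so Lemma \ref{lem:key} holds with equality and the tropicalization is regular. The moment of each edge is a sum of moments at marked vertices and fixed ends. Hence the edges lie on finitely many lines determined by $\val\bw$, and there are finitely many possibilities for the tropical polynomial of $F$, as a function up to a constant. Normalize $F$ so that the largest $\val$ of a coefficient is $0$. Then the coefficients at the vertices of $P$ have $\val$ bounded below in terms of $\val\bw$.

Now let $(F,\bw)\in\overline S(\K)$. The set $S(\K)$ is dense in $\overline S(\K)$ for the valuation topology, in which $\val\bw$ is locally constant and (M) is open. By the bound just obtained, $F$ has Newton polygon $P$. Let $F$ have $N$ components, with multiplicities $d_a$, geometric genera $g_a$, and $f_a$ free punctures. Stable reduction gives $\sum g_a\le g$. The restriction of $F$ to $\partial X$ contains the divisor $\sum m_jw_j$, so $\sum d_af_a\le f$. Also $f_a\ge1$ by (M). All $z_i$ lie on $F$, so Lemma \ref{lem:key} gives
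\[ g+f-1=r\le\sum_a(g_a+f_a-1)\le g+f-N. \]
Thus $N=1$, $g_1=g$, $f_1=f$ and $d_1=1$. The equality case of the lemma proves the claim.

The configurations that satisfy (M) and lie under a point of $\overline S$ that is not good form a constructible set $Z\subset B$ defined over $\C$. Suppose that $Z$ contains a configuration satisfying (T$_\rho$) for every $\rho$. By semialgebraic choice there is a semialgebraic arc $\bw(t)\in Z$ with $|\Phi_{v,k}(\bw(t))|\notin[t,t^{-1}]$ for all $v\ne0$ and small $t>0$. Its Puiseux expansion is a $\K$-point of $Z$ satisfying (T), contrary to the claim. So, for some $\rho$, all points of $\overline S$ over $U$ are good. This gives (1).

For (2), take a sequence in $\M$ whose configurations converge in $U$. A subsequence of the unmarked maps converges to a stable map of genus $g$. Its image is reduced and irreducible of geometric genus $g$, so by stability it is the normalization of its image. The marked points converge along a further subsequence, and the conditions on them are closed.
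\end{proof}

From now on $\rho$ and $U$ are as in Proposition \ref{prop:proper}.

\section{Variation of the point conditions}\label{sec:deform}

\begin{lemma}\label{lem:immersed}
At an immersed element of $\M$ over $U$, the map $\ev$ is a local isomorphism. If the element is real, the nearby real elements have the same sign.
\end{lemma}

\begin{proof}
The normal bundle is $\mathcal N=K_C(\bn^*\partial X)$, and $H^1(\mathcal N)=0$. So the deformations of $\bn$ form a manifold with tangent space $H^0(\mathcal N)$, of dimension $r+\sum m_j$.

Passing through $z_i$ is one equation. For a fixed puncture $x$, put $m=\sum_{x_j=x}m_j$. If $m=1$, we again have one equation. If $m\ge2$, the branch at $x$ is a graph $\eta=\phi(\xi)$ over the boundary, and the condition is that $\prod_{x_j=x}(\xi-\xi_j)^{m_j}$ divide $\phi$. These are $m$ equations, holomorphic in $\bw$. The linearization of the whole system has kernel $H^0(K_C(E-\sum p_i))=0$, and the implicit function theorem applies.

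Under a real deformation, the non-real intersection points of two conjugate branches come in pairs. No solitary point can appear near a real point of $C$, where $\bn$ is a local embedding. So the sign is preserved.
\end{proof}

Let $U^\circ\subset U$ be the set where the $w_j$ are distinct. Over $U^\circ$ we have $D=\sum x_j+E$ and $\dim B=r+g+\deg D-1$. By Lemma \ref{lem:dim}, the non-immersed elements over $U^\circ$ form a set of dimension less than $\dim B$. Those with $\deg R\ge2$, or with $R=p_i$ for some $i$, lie over an algebraic set $\Sigma\subset B$ of codimension at least two.

\begin{lemma}\label{lem:orient}
Over $U^\circ\setminus\Sigma$, the variety $\M$ is smooth of dimension $\dim B$. Near each real point, the product of $\Wel$ and the sign of the Jacobian of $\ev$, taken in real local coordinates, is constant on the immersed real elements.
\end{lemma}

\begin{proof}
Deformations with constant contact orders are governed by the logarithmic normal sheaf $\mathcal N'=\operatorname{coker}(T_C(-D)\to\mathcal O_C^2)$. The map $\delta\mapsto\alpha_\delta$ sends $\mathcal N'$ onto $K_C(D-R)$, with torsion kernel. As $\deg R\le1$, we get $H^1(\mathcal N')=0$. This proves the first claim.

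Thus $\alpha\colon H^0(\mathcal N')\to H^0(K_C(D))$ is a map between vector bundles of equal rank on $\M$. The motions of the $p_i$ along $C$ map isomorphically onto the tangent lines at the $z_i$. Modulo these, $d\ev$ is $\alpha$ followed by taking residues at the $x_j$ and values at the $p_i$. The latter map is an isomorphism by Proposition \ref{prop:proper}(1). So the Jacobian is $\det\alpha$ up to a unit, and it is nonzero if $R=0$.

The sign can change only near a non-immersive point of $C$ with real image. Such a point is either $R$ or a real puncture $x_j$.

\emph{The point $R$.} Choose the logarithmic coordinates $(\xi,\eta)$ and a real parameter $s$ so that, throughout the family,
\[ \xi=\xi_0\pm s^2,\qquad \eta=\eta_0(s^2)+s\,\eta_1(s^2). \]
Put $a=\eta_1(0)$. The value of $\alpha_\delta$ at $s=0$ is $\pm a\,\delta\xi_0\,ds$. At the central point, the image of $\alpha$ consists of the forms vanishing at $s=0$. Its kernel is spanned by the torsion section $s^{-1}\partial_s(\xi,\eta)$, for which $\delta\xi_0\ne0$. Hence $\det\alpha$ equals $a$ up to a unit.

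The solitary points near $R$ correspond, with multiplicities, to the small negative roots of $\eta_1$. At the central point $\eta_1\not\equiv0$, since $\bn$ is birational. So the parity of the number of these roots changes exactly when the sign of $a$ does.

\emph{A real puncture.} Here $\eta=s^m$ with $m$ odd, and $\xi=\phi(s)$. A nearby solitary point is a pair $\{s,\bar s\}$ with $\bar s=\zeta s$ and $\phi(s)=\phi(\zeta s)$, where $\zeta^m=1$ and $\zeta\ne1$. Since $m$ is odd, $\zeta\ne\zeta^{-1}$. Choose one root of unity from each inverse pair. The solitary points then correspond, with multiplicities, to the nonzero roots of $(\phi(s)-\phi(\zeta s))/s$ on the full real lines $\bar s=\zeta s$.

On such a line this function is real up to a constant factor. It is not identically zero, and for an immersion it does not vanish at $s=0$. So the parity of the number of its small roots is the same for all nearby immersions.
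\end{proof}

A \emph{generic arc} is a real configuration $\bw(t)$ of the form
\[ z_i=c_i\,t^{-q_i},\qquad \xi_j=c'_j\,t^{-b_j}, \]
with the following two properties. First, $(q,b)\in\Lambda$ is rational and avoids a sufficiently large finite set of rational hyperplanes. Second, the coordinates of the $c_i$ and the numbers $c'_j$, $j\in J$, are algebraically independent over $\Q$. For small $t>0$, all elements of $\M(\bw(t))$ are immersions, and they are the specializations of the elements over $\K$.

\begin{proposition}\label{prop:move}
Let $\bw\in U$ be real, with all elements of $\M(\bw)$ immersed. Then $\M(\bw)$ is finite, and $W(\bw)=W(\bw(t))$ for some generic arc and all small $t>0$.
\end{proposition}

\begin{proof}
By properness and Lemma \ref{lem:immersed}, $\M(\bw)$ is finite and $W$ is constant near $\bw$. So we may assume that $\bw$ is a general real configuration. In particular, the following linear forms on $\Lambda$ are nonzero at $\Log\bw$: all the $\log|\Phi_{0,k}|$, and $b_j-b_{j'}$ for $j'\ne j,\bar j$.

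Let $\Pi\subset\Lambda$ be the open convex polyhedron containing $\Log\bw$ that is cut out by the signs of these forms and by (T$_\rho$). It is stable under dilations by factors greater than one. Let $\Omega$ be the set of real configurations over $\Pi$ whose real coordinates, and the imaginary parts of whose other coordinates, have the same signs as those of $\bw$. Then $\Omega$ is a cell contained in $U^\circ$, and $\Omega\setminus\Sigma$ is connected.

Orient $\Omega$. On the immersed real elements over $\Omega\setminus\Sigma$, take the pulled back orientation multiplied by $\Wel$. These elements are dense, and by Lemma \ref{lem:orient} the orientation extends to the whole real manifold. The map $\ev$ is proper, so it has a degree. This degree equals $W$ at every configuration in $\Omega\setminus\Sigma$ with immersed fiber. Finally, a generic arc with $(q,b)\in\Pi$ and with coefficients of the right signs lies in $\Omega\setminus\Sigma$ for small $t$.
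\end{proof}

\section{Real correspondence theorem}\label{sec:corr}

Fix a generic arc $\bw(t)$. We extend \cite[Theorem 4.10]{SS} to arbitrary contact orders. The scheme of the argument is that of \cite{Sh05,Sh06,NS}, but we glue the curves directly.

By Lemma \ref{lem:key}, a real element over $\K$ tropicalizes to a regular curve $\Gamma$ of genus $g$ through $(q,b)$. It has $f$ free ends of weight one and a fixed end of weight $m_j$ for each $j\in J$, and its unmarked vertices have valency at least three. It also carries an involution $\bc$ that preserves $h$, fixes the $V_i$, and sends the end $j$ to the end $\bar j$. We call any tropical curve with these properties \emph{real}, and we call its $\bc$-fixed vertices and edges real.

Attach a character $\Psi_e$ of $B$ to each oriented edge $e$, with vector $a_e$. Put $\Psi_e=\chi^{a_e}(z_i)$ if $e$ leaves $V_i$, and $\Psi_e=\xi_j^{-m_j}$ for the fixed end $j$. At an unmarked vertex, let the outgoing character be the product of the incoming ones. Then the moment of $e$ is the value at $(q,b)$ of the linear form $\log|\Psi_e|$.

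\begin{lemma}\label{lem:indep}
Let $V$ be an unmarked vertex of a real tropical curve. The characters of the edges entering $V$ are multiplicatively independent. If we keep one such edge from each $\bc$-orbit, their vectors are linearly independent. In particular, there are at most two orbits, and no edge is contracted.
\end{lemma}

\begin{proof}
Suppose that $\prod\Psi_e^{n_e}=1$ nontrivially, and consider the subtrees upstream of the edges with $n_e\ne0$. They contain no fixed end, and if they contain one edge at some $V_i$, they contain both. Their union is therefore a compact graph, balanced away from $V$ and hence also at $V$. So it is contracted. But it contains an edge at a marked vertex, which is not contracted.

Next we show that the forms $\log|\Psi_e|$ of the chosen edges are independent on $\Lambda$. If $V$ is real, a relation among them gives $\prod(\Psi_e\Psi_{\bc e})^{n_e}=1$, so it is trivial. Let $V$ be non-real. The edges at marked vertices are real, and so is everything downstream of a real edge. A vertex downstream of both $j$ and $\bar j$ is also real, since it and its conjugate lie on the path from $j$ at the same distance from the free end. So the leaves upstream of $V$ are fixed ends from distinct pairs, and the forms involve disjoint sets of variables.

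A linear relation among the vectors would give the same relation among the moments $a_e\wedge h(V)$. We can take it with bounded integer coefficients, which contradicts the genericity of $(q,b)$.
\end{proof}

\begin{definition}
An \emph{enhancement} of $\Gamma$ consists of the following data, up to isomorphism. For each vertex $V$, we take a rational curve $C_V$ with a puncture for each adjacent edge, carrying $p_i$ if $V=V_i$. We also take a map $\varphi_V$ from the punctured curve to $T$, with
\[ \varphi_V=A_{V,e}\,s^{-a_{V,e}}(1+O(s)),\qquad A_{V,e}\in T, \]
in a local coordinate $s=s_{V,e}$ at each puncture. For each bounded edge $e=VV'$, we take a number $\gamma_e\in\C^*$. We require that
\begin{equation}\label{eq:glue}
\varphi_{V_i}(p_i)=c_i,\qquad \chi^{u_j}(A_{V,j})=c'_j,\qquad A_{V,e}\,\gamma_e^{-a_{V,e}}=A_{V',e}.
\end{equation}
\end{definition}

The local coordinates are chosen equivariantly, and holomorphically in the moduli of $C_V$. On $C_{V_i}$ we use $s$ and $1/s$, with $p_i=\{s=1\}$. Write $a_e=\wt(e)\bar a_e$, and let $\zeta_e$ be the value of $\chi^{\bar a_e}\circ\varphi_V$ at the puncture $e$. The last equation in \eqref{eq:glue} says that $\zeta_e$ is the same at both endpoints, and it prescribes $\gamma_e^{\wt(e)}$.

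\begin{lemma}\label{lem:glue}
The real elements over $\K$ with tropicalization $\Gamma$ correspond bijectively to the conjugation invariant enhancements of $\Gamma$. If an enhancement exists, then exactly two orbits of edges enter each unmarked vertex $V$. In that case $\varphi_V$ is a birational immersion into its toric surface, its punctures have distinct images, and $\zeta_e\notin\R$ for non-real $e$.
\end{lemma}

\begin{proof}
We solve \eqref{eq:glue} vertex by vertex along the orientation. The maps $\varphi_{V_i}$ are unique. The Menelaus relation at each vertex gives $\zeta_e^{\wt(e)}=\pm\Psi_e(c,c')$ by induction. So $\zeta_e\notin\R$ for non-real $e$. By Lemma \ref{lem:indep}, the values $\zeta_e$ entering a vertex are algebraically independent. If the only edges entering $V$ were $e$ and $\bc e$, then $\chi^{\bar a_e}\circ\varphi_V$ would be constant and $\zeta_e=\zeta_{\bc e}$. Thus there are exactly two orbits.

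If $k$ edges enter $V$, the pairs $(C_V,\varphi_V)$ form an irreducible variety of dimension $k$ over $\Q$. The $k$ values $\zeta_e$ are regular functions on it. So each solution lies in no proper subvariety defined over $\Q$, and it is nondegenerate. The punctures have distinct images, since those with the same direction have distinct values $\zeta_e$. A nontrivial self-cover of $\PP^1$ is not totally ramified at three points, so $\varphi_V$ is birational. It is an immersion by Lemma \ref{lem:dim}(2). The system \eqref{eq:glue} is triangular, so all its solutions are nondegenerate.

The plumbing $s_{V,e}\,s_{V',e}=\kappa_e$, together with the moduli of the $C_V$, gives a versal deformation of the nodal curve $\bigcup C_V$. The direct image of the relative logarithmic dualizing sheaf is locally free. At $\kappa=0$ its sections correspond, through residues, to balanced flows on $\Gamma$. So each fiber carries a unique $\C^2$-valued logarithmic form $\omega$ with period $-2\pi\sqrt{-1}\,a_{V,e}$ around each half-edge, and $\omega$ depends holomorphically on all parameters.

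On the part of the fiber adjacent to $V$, the expression $\exp\int\omega$ is a single-valued map to $T$, defined up to translation. On the neck $e$, with coordinates $s$ and $s'$, it equals
\begin{equation}\label{eq:neck}
\widetilde A_{V,e}\,s^{-a_{V,e}}\exp\big(F(s)+G(s')\big),\qquad F(0)=G(0)=0.
\end{equation}
Here $\widetilde A_{V,e}$, $F$ and $G$ are holomorphic in the parameters, and $\widetilde A_{V,e}=A_{V,e}$ at $\kappa=0$.

Put $\kappa_e=\gamma_et^{\ell(e)}$, where $\ell(e)$ is the length of $e$, and multiply the map near $V$ by $t^{-h(V)}$. The conditions that these maps glue and match $\bw(t)$ form a system that is holomorphic in a root of $t$ and reduces to \eqref{eq:glue} at $t=0$. By the implicit function theorem, each enhancement has a unique lift.

The lift is birational: if it had degree $d$ onto its image, Lemma \ref{lem:key} would give $r\le g+f/d-1$. Conversely, every element with tropicalization $\Gamma$ arises in this way, with $\omega=d\log\bn$. By regularity $\Gamma$ has no automorphisms preserving $h$ and the labels, so we get a bijection. Uniqueness makes it compatible with conjugation.
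\end{proof}

In the next lemma we erase the marked vertices. The two necks at $V_i$ then merge into one, whose parameter $\gamma_e$ is the product of the two old ones.

\begin{lemma}\label{lem:sign}
For small $t>0$, the sign of the lift of a conjugation invariant enhancement is
\[ \prod_{V=\bc V}\Wel(\varphi_V)\prod_{\{V\ne\bc V\}}(-1)^{\mu(V)}\prod_{e}\epsilon_e\sgn(\gamma_e). \]
The last product runs over the real bounded edges of even weight, and $\epsilon_e=\pm1$ depends only on the maps $\varphi_V$.
\end{lemma}

\begin{proof}
Solitary points correspond to conjugate pairs of non-real points of $C$ with real image. So we can count them separately on the necks $|s|,|s'|<\varepsilon$ and on the remaining parts. On the part belonging to $V$, the map $t^{h(V)}\bn$ converges to $\varphi_V$.

A real vertex therefore contributes $\Wel(\varphi_V)$. A non-real vertex is trivalent. The images of $\varphi_V$ and $\varphi_{\bc V}$ have the same Newton triangle and do not meet on the boundary, so they meet $\mu(V)$ times in $T$. The involution $(x,x')\mapsto(\overline{x'},\bar x)$ acts on these intersections, and its fixed points are the solitary points. So the pair contributes $(-1)^{\mu(V)}$. A non-real neck contributes nothing, since $\zeta_e\notin\R$.

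Consider a real neck of weight $\nu$. Take $\xi=\chi^{\bar a_e}$ and a complementary monomial $\eta$. By \eqref{eq:neck}, $\eta$ is a real multiple of $s^\nu(1+O(\varepsilon))$. In the half-annulus $\operatorname{Im}s>0$, the locus where $\eta$ is real consists of $\nu-1$ arcs joining the two boundary circles, close to the rays $\arg s=k\pi/\nu$. The solitary points are the zeros of $\operatorname{Im}\xi$ on these arcs, counted with multiplicity.

Suppose that $\nu\ge2$. Up to a constant, $\log\xi=\beta s+\beta's'+O(s^2,s'^2)$. The real numbers $\beta,\beta'$ have nonzero limits, because the maps $\varphi_V$ are immersions. Since $ss'=\gamma_et^{\ell(e)}$, the imaginary part has the signs of $\beta$ and of $-\beta'\gamma_e$ at the two ends of each arc. So the neck contributes $(-\sgn(\beta\beta'\gamma_e))^{\nu-1}$.
\end{proof}

If $\Gamma$ has an enhancement, we obtain a reduced curve $\Gamma'$ from $\Gamma/\bc$ by doubling the vectors of the non-real edges. A trivalent vertex of a reduced curve has $0$, $1$ or $3$ edges of even weight. We call it \emph{odd}, \emph{mixed} or \emph{even} accordingly, and we note that $\mu(V)$ is odd exactly in the first case. Call $\Gamma'$ \emph{admissible} if each component of the union of its even edges is a tree with exactly one mixed vertex.

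\begin{theorem}\label{thm:corr}
Let $\Gamma'$ be a reduced curve through $(q,b)$. The sum of the signs of the real elements with quotient $\Gamma'$ is zero unless $\Gamma'$ is admissible. In that case it equals
\begin{equation}\label{eq:mult}
\prod_{V\text{ odd or mixed}}(-1)^{\Int(V)}\prod_{V\text{ even}}(-1)^{\mu(V)/4}\prod_{V\text{ even or mixed}}\frac{\mu(V)}2\prod_{\{j\ne\bar j\}}\frac1{m_j}.
\end{equation}
\end{theorem}

\begin{proof}
Real ends have odd weight, so a real edge $e$ of even weight is bounded. If there is such an edge, then $\gamma_e\mapsto-\gamma_e$ is an involution on the conjugation invariant enhancements, and it reverses the sign by Lemma \ref{lem:sign}. So only curves $\Gamma$ with all real edges odd contribute. Their quotients are admissible.

Conversely, let $\Gamma'$ be admissible. By regularity, each even tree is unmarked and is oriented from its $k$ fixed ends towards its mixed vertex. We recover $\Gamma$ by doubling each such tree and distributing the labels $j,\bar j$ between the two copies, which can be done in $2^{k-1}$ ways. We now count the conjugation invariant enhancements, computing $\mu$ and $\Int$ in $\Gamma'$.

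\emph{An odd vertex.} The maps $\varphi_V$ form a torsor under $T$. The incoming values depend on $\varphi_V$ through an isogeny of odd degree, so exactly one solution is real. It is the composition of a line with an isogeny of odd degree, so it is injective on real points. The curve has $\delta$-invariant $\Int(V)$. Conjugation pairs off all intersections of branches except the solitary ones, so the sign is $(-1)^{\Int(V)}$.

\emph{An even vertex.} Let $\nu_1,\nu_2$ be the incoming weights in $\Gamma$. There are $\mu(V)/(4\nu_1\nu_2)$ maps at one of the two preimages, and each determines the map at the other. The sign is $(-1)^{\mu(V)/4}$.

\emph{A mixed vertex} (compare \cite[Lemma 4.3]{SS}). Let $e,\bc e$ be the incoming non-real edges, of weight $\nu$. In suitable toric coordinates,
\[ \xi=As^m,\qquad\eta=A's^n\big((s-s_0)(s-\bar s_0)\big)^\nu,\qquad A,A'\in\R^*, \]
up to real rescaling of $s$. Here the incoming real edge is at $s=0$, its weight $\gcd(m,n)$ is odd, and $\mu(V)=2\nu|m|$. The condition $As_0^m=\zeta_e$ has $|m|$ solutions up to rescaling, all with $s_0\notin\R$. The condition at $0$ prescribes $(A'|s_0|^{2\nu})^{m'}A^{-n'}$, where $(m',n')=(m,n)/\gcd(m,n)$.

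If $m$ is odd, this determines $A'$. If $m$ is even, there are two values of $A'$ or none, according to the sign of $A$, and each sign occurs for half of the solutions. So there are $\mu(V)/(2\nu)$ real maps. Each is injective on real points: equal values of $\xi$ at $s\ne s'$ force $m$ even and $s'=-s$, and then $n$ is odd and the values of $\eta$ have opposite signs. As before, the sign is $(-1)^{\Int(V)}$.

\emph{Edges.} A real edge of odd weight has one real value of $\gamma_e$. A conjugate pair of bounded edges of weight $\nu$ gives $\nu$ choices.

Multiply these numbers over an even tree, which has $k-1$ even vertices and one mixed vertex, and include the factor $2^{k-1}$. The weights of the bounded edges cancel, and \eqref{eq:mult} follows.
\end{proof}

\section{Relative refined tropical invariants}\label{sec:refined}

\subsection{The value at $y=-1$}
For ends of weight at most two, the next lemma is \cite[Proposition 5.5]{SS}; see also \cite{Sh23}.

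\begin{lemma}\label{lem:limit}
As $y\to-1$, the term of $\Gamma'$ in \eqref{eq:RR} tends to \eqref{eq:mult} if $\Gamma'$ is admissible, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Put $\theta(a)=(-1)^{\lfloor(a-1)/2\rfloor}$. Then $[a]_y\to\theta(a)$ for odd $a$, and $[a]_y/[2]_y\to\theta(a)a/2$ for even $a$, while $[2]_y\to0$.

Take a component of the union of even edges, with $k$ ends, $n$ mixed vertices and first Betti number $\beta$. We have $n\ge1$, since $\Gamma'$ has an odd end. The component has $n+k-2+2\beta$ even vertices, so it contributes $[2]_y$ to the power $2(n-1+\beta)$. Hence the limit vanishes unless $\Gamma'$ is admissible, in which case it agrees with \eqref{eq:mult} in absolute value.

Each bounded edge has two endpoints. So the sign of the limit is the product, over all vertices, of $\theta(\mu)\theta(\nu_1)\theta(\nu_2)\theta(\nu_3)$, where the $\nu_a$ are the adjacent weights. By Pick's formula $\mu=2\Int+\nu_1+\nu_2+\nu_3-2$, this factor is $(-1)^{\Int}$ at odd and mixed vertices. At an even vertex it is $(-1)^{(\nu_1+\nu_2+\nu_3)/2}$, which equals $(-1)^{\mu/4}$ by Pick's formula for the halved triangle.
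\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula follows from Proposition \ref{prop:move}, Theorem \ref{thm:corr} and Lemma \ref{lem:limit}.

Let $r\ge1$ and fix the boundary points. By Proposition \ref{prop:proper}(1) and Lemma \ref{lem:dim}(3), the relevant curves move in finitely many families of dimension at most $r$, and the non-immersed ones in families of smaller dimension. So those through $r$ general points are immersed, and they are smooth at these points. For $r=0$ apply Lemma \ref{lem:dim}(2).
\end{proof}

\subsection{Multiple points}
The sum over partitions in Theorem \ref{thm:blowup} is a real counterpart of the degeneration formula of \cite{GPS}. Here it comes from inclusion and exclusion on a single set of curves.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We realize $\tau_{\boldsymbol\lambda}$ by coinciding points. At a real point $o_l$, an odd part $k$ is one index of order $k$, and an even part $k$ is a conjugate pair of indices of order $k/2$. At a non-real pair of points, a part $k$ is a conjugate pair of indices of order $k$. Conditions (M) and (T$_\rho$) depend only on the underlying set of points, so Theorem \ref{thm:main} applies to every $\boldsymbol\lambda$.

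Let $\mathcal C$ be the set of real irreducible curves of genus $g$ with Newton polygon $P$ that satisfy the conditions at the $z_i$ and $w_j$ and meet $\partial X$ at each $o_l$ with multiplicity at least $a_l$. Each of them underlies an element of $\M$ for the partitions $(1^{a_l})$. So $\mathcal C$ is finite, and its curves are immersed and smooth at the $z_i$. By Proposition \ref{prop:proper}(1), the intersection multiplicities at $o_l$ and $w_j$ are exactly $a_l$ and $m_j$. Therefore
\[ RR_{-1}(P,g,\tau_{\boldsymbol\lambda})=\sum_{C\in\mathcal C}\Wel(C)\prod_lN_l(C,\lambda^l), \]
where $N_l(C,\lambda)$ is the number of real ways to place the marked points over $o_l$.

Let $o_l$ be real. Introduce a variable $\mathsf x_b$ for each real branch $b$ of $C$ at $o_l$, and a variable $\mathsf y_b$ for each conjugate pair of branches. Put
\[ \mathsf p_k=\sum_b\mathsf x_b^k\quad(k\text{ odd}),\qquad \mathsf p_k=\sum_b\mathsf x_b^k+2\sum_b\mathsf y_b^{k/2}\quad(k\text{ even}). \]
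Then $N_l(C,\lambda)$ is the coefficient in $\mathsf p_\lambda=\prod_i\mathsf p_{\lambda_i}$ of the monomial whose exponents are the contact orders of the branches. Now
\[ \sum_\lambda\frac{(-1)^{|\lambda|-\ell(\lambda)}}{\mathfrak z(\lambda)}\,\mathsf p_\lambda=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\mathsf p_k=\prod_b(1+\mathsf x_b)\prod_b(1-\mathsf y_b). \]
So the weighted sum of the $N_l(C,\lambda)$ vanishes unless all branches at $o_l$ are transversal to the boundary. In that case it is $(-1)^n$, where $n$ is the number of conjugate pairs of branches. For non-real $o_l$ the same computation applies without the variables $\mathsf y_b$.

The surviving curves are exactly those of multiplicity $a_l$ at each $o_l$, that is, the images of the curves counted on $Y$. The blow-up lowers by one the intersection number of each pair of conjugate branches at a real $o_l$. So the factors $(-1)^n$ turn the sign on $X$ into the sign on $Y$.
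\end{proof}

\begin{example}
Take elliptic plane quartics, with all boundary conditions on one line. Counting floor diagrams whose bounded edges have odd weight gives the following values.
\[
\begin{array}{c|cc|ccc|cc}
\text{fixed weights}&(1,1)&(2)&(1,1,1)&(2,1)&(3)&(2,2)&(4)\\ \hline
RR_{-1}&93&69&90&66&54&24&22
\end{array}
\]
By Theorem \ref{thm:main}, the signed count is $54$ for a prescribed real flex along the line, and $22$ for tangency at two prescribed conjugate points. Theorem \ref{thm:blowup} gives $(93-69)/2=12$ for a real double point. It gives $(90-3\cdot66+2\cdot54)/6=0$ for a triple point and $(24-22)/2=1$ for two conjugate double points, as the genus formula requires.
\end{example}

\section{Negative results}\label{sec:negative}

\subsection{Boundary conditions}
\begin{example}\label{ex:sharp}
Neither (M) nor the parity of the real orders can be omitted.

Let $P$ be the unit square, with simple conditions at the two ends of one vertical line. Then (M) fails and $\M(\bw)$ is empty, whereas $RR_y=1$.

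Let $P=\conv\{(0,0),(2,0),(1,2)\}$ and $g=0$, with coordinates $(\xi,\eta)$. Impose tangency at the real point $(a,0)$, and a simple condition $\xi\eta^2=a'\in\R^*$ on the left side. The solutions are $\xi=as^2$, $\eta=b(s-1)^2/s$ with $ab^2=a'$. They are real exactly when $aa'>0$, and then each has a solitary node at $s^2=-1$. So their signed count is $-2$ or $0$ (compare \cite[Example 3.14]{SS}). When $aa'<0$, the curve $(\xi-a)^2=a^2\xi\eta^2/a'$ has a solitary node at $(a,0)$. Theorem \ref{thm:main} counts it twice, which restores the value $-2$.
\end{example}

\subsection{A conjugate pair in the interior}
We use \cite[Proposition 6.2]{SS} for one conjugate pair, with tropicalization $q$. In this case it expresses the signed count as a sum over trivalent tropical curves through the points, such that each component of the complement of the marked points is a tree with one end. Apart from the sign $\prod_V(-1)^{\Int(V)}$, the curves and their multiplicities are as follows.
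\begin{enumerate}
\item[(a)] The genus is $g$ and $q$ is a vertex $V$. The multiplicity is $\mu(V)$.
\item[(b)] The genus is $g$ and $q$ lies on an end of weight $2$ with vertex $V$. The multiplicity is $\mu(V)/2$.
\item[(c)] The genus is $g-1$ and $q$ lies on a bounded even edge $VV'$. The multiplicity is $\mu(V)\mu(V')/4$.
\end{enumerate}
In each case all other edges are odd and all other ends have weight one.

Place the $3d+g-2$ tropical points generically in a vertical strip, at large vertical distances. Let $W_i$ be the signed count when $q$ is the $i$-th point from the bottom.

We recall the floor decomposition of \cite{BM}. All vertices lie in the strip. The vertical edges are called elevators, and the components of the rest are called floors. Each floor and each elevator contains at most one marked point. With $F\le d$ floors there are at most $F+d+g-1$ elevators, so the number of points forces $F=d$. Thus the floors are graphs of functions, $\Int(V)=0$, and $\mu(V)$ is the weight of the elevator at $V$. Counting again, each floor and each elevator contains exactly one marked point; in case (a), $q$ serves for one of each. Such curves correspond bijectively to their marked floor diagrams.

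Let $N_i(k)$ be the number of marked connected floor diagrams of degree $d$ and genus $g-1$, with ends of weight one and only odd weights, whose $i$-th point lies on an elevator of weight $k$.

\begin{proposition}\label{prop:defect}
For every $i$,
\[ W_i=W_1-\sum_{k\text{ odd}}\frac{k^2-1}4\,N_i(k). \]
\end{proposition}

\begin{proof}
We encode floor diagrams by operators, as in \cite{CP,BG2}. The operators $S_j$ below play the role of the bridges of \cite{GMS}.

Record the elevators crossing a horizontal line by a monomial in $\Q[\alpha_k,\beta_k]_{k\ge1}$. An elevator of weight $k$ gives $\alpha_k$ if its marked point is below the line, and $\beta_k$ otherwise. Define
\[ \sum_mM_mz^m=\exp\Big(\sum_k\beta_kz^k\Big)\exp\Big(\sum_kz^{-k}\frac{\partial}{\partial\alpha_k}\Big),\qquad \psi_k=\alpha_k,\quad\psi_{-k}=-\frac\partial{\partial\beta_k}. \]
The $M_m$ commute with each other, as do the $\psi_k$, and $[M_m,\psi_k]=M_{m+k}$ for $k\ne0$. Both $M_m$ and $\psi_m$ change the total weight by $m$. Colons will mean that the $\psi_k$ with $k>0$ stand to the left of $M$, and those with $k<0$ to the right. All the sums below are finite on each polynomial. For even $j$ put
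\[ L_j=\frac12\sum_{\substack{k+l=j\\k,l\text{ odd}}}\psi_k\psi_l,\qquad S_j=M_{j-1}-L_j+\frac j4\psi_j , \]
where $k,l\in\Z$ and $\psi_0=0$.

A real point lies on a floor or on an odd elevator, so crossing it acts by $H=S_0$. By (a)--(c), crossing $q$ acts by
\[ \sum_{k\in\Z\text{ odd}}k\no{\psi_kM_{-1-k}}-\sum_{k>0\text{ even}}\frac{k^2}4\,\psi_k\psi_{-k}. \]
Now also allow $q$ on an elevator of odd weight $k$, with multiplicity $(k^2-1)/4$. The operator becomes
\[ G=\sum_{k\in\Z\text{ odd}}k\no{\psi_kM_{-1-k}}-\sum_{k>0}\lfloor k^2/4\rfloor\,\psi_k\psi_{-k}. \]
The lower ends are encoded by $v=\exp(t\beta_1+t^2\beta_2)$. Write $\langle\,\cdot\,\rangle$ for evaluation at $\alpha=\beta=0$. Then the coefficient of $t^d$ in $\langle H^aGH^bv\rangle$ is the modified count of possibly disconnected diagrams of degree $d$, with $a$ real points above $q$ and $b$ below. We claim that it depends only on $a+b$.

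The commutation rule gives
\[ [M_m,L_j]=\sum_{k\text{ odd}}\no{\psi_kM_{m+j-k}}+\frac j4M_{m+j}. \]
It follows that $[H,S_j]=0$. Since $\sum_{k\text{ odd}}kM_{-1+k}M_{-1-k}=0$, it also follows that
\[ [H,G]=\sum_{j\in2\Z}j\no{L_jM_{-1-j}}-\sum_{k\ne0}\lfloor k^2/4\rfloor\no{\psi_kM_{-1-k}}. \]
For even $j>0$ we have
\begin{align*}
L_jM_{-1-j}&=\no{L_jM_{-1-j}}-\sum_{k>j\text{ odd}}\psi_kM_{-1-k},\\
M_{j-1}L_{-j}&=\no{L_{-j}M_{j-1}}+\sum_{k>j\text{ odd}}M_{k-1}\psi_{-k}.
\end{align*}
The positive even numbers less than an odd $k$ sum to $(k^2-1)/4$. Therefore
\begin{equation}\label{eq:comm}
[H,G]=\sum_{j>0\text{ even}}j\,\big(M_{j-1}S_{-j}-S_jM_{-1-j}\big).
\end{equation}

Let $j\ge2$. Every term of $S_j$ raises the weight, so $\langle S_j\,\cdot\,\rangle=0$. Also $S_{-j}v=0$. Indeed, each of its three terms kills $v$ if $j>2$, while $S_{-2}v=(0-\frac12t^2+\frac12t^2)v$. The $S_{\pm j}$ commute with $H$, so \eqref{eq:comm} gives $\langle H^a[H,G]H^bv\rangle=0$. This proves the claim.

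A disconnected diagram splits into the component containing $q$, of smaller degree, and a diagram through the remaining real points. By induction on $d$, the total contribution of the disconnected diagrams does not depend on $i$. Hence neither does the connected count, which is $W_i+\sum_k\frac{k^2-1}4N_i(k)$. The lowest point lies on an end, so $N_1(k)=0$ for $k>1$.
\end{proof}

For $d=4$ and $g=1$, the only nonzero number with $k>1$ is $N_6(3)=3$. This explains the difference between the values $69$ and $63$ in \cite[Proposition 6.3]{SS}.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
For $g=0$ the count is invariant by \cite{We}. For $g=\binom{d-1}2$ there is a single curve, and it is smooth. In the remaining cases $d\ge4$. All $N_i(k)$ are nonnegative. So, by Proposition \ref{prop:defect}, it suffices to find a connected floor diagram with odd weights, one of them equal to $3$, in each genus from $0$ to $\binom{d-1}2-2$.

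Number the floors $1,\dots,d$ from the bottom. Take $d$ vertical strands of weight one, the $l$-th coming from below and ending on floor $l$. A strand may stop at any lower floors, and each stop creates one bounded elevator.

Let strand $d$ stop at floors $1,\dots,d-2$, strand $d-1$ at floors $d-3$ and $d-2$, and strand $d-2$ at floor $d-3$. Merge the three elevators between floors $d-3$ and $d-2$ into one of weight $3$. The result is connected and has $d-1$ bounded elevators, so its genus is $0$. There remain $\binom d2-(d+1)=\binom{d-1}2-2$ possible stops, and each of them raises the genus by one.
\end{proof}

\end{document}
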